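\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Decomposing conditional spreading sequences]{A short proof of the decomposition of conditional spreading sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of the theorem of Argyros, Motakis, and Sar\i\ that a conditional spreading norm is equivalent to the maximum of a subsymmetric norm and a convex block homogeneous one. The second norm is obtained as a quotient norm on a space of arrays. Both the formulas for this norm and the unconditionality of the first one then come from the telescoping identity behind the mean ergodic theorem. The original constants are retained, and they are shown to be optimal.
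\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spreading sequences owe their place in Banach space theory to the work of A. Brunel and L. Sucheston \cite{BS1}, where they arise as the limit objects now known as spreading models. A Schauder basic sequence is called spreading if it is equivalent to each of its subsequences, and the unconditional sequences of this kind are called subsymmetric. The best known conditional ones are the summing basis of $c_0$ and the boundedly complete basis of the space of R. C. James \cite{J}. These two are even equivalent to each of their convex block sequences. That property is named convex block homogeneity in \cite{AMS}, where it is identified as the isomorphic form of the equal signs additivity studied in \cite{BS3}.

General conditional spreading bases were investigated by D. Freeman, E. Odell, B. Sar\i, and B. Zheng in \cite{FOSZ}. Subsequently S. A. Argyros, P. Motakis, and B. Sar\i\ reduced their study to the two special classes above. The following is the main theorem of \cite{AMS}.

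\begin{thmA}
\label{intro}
Suppose that the unit vector basis $(e_i)_i$ of $c_{00}(\N)$ is a conditional spreading Schauder basic sequence for a norm $\|\cdot\|$. Then $\|\cdot\|$ is equivalent to $\max\{\|\cdot\|_u,\|\cdot\|_c\}$ for two norms on $c_{00}(\N)$ such that
\begin{itemize}
\item[(i)] $(e_i)_i$ is subsymmetric for $\|\cdot\|_u$, and
\item[(ii)] $(e_i)_i$ is conditional and convex block homogeneous for $\|\cdot\|_c$.
\end{itemize}
\end{thmA}

The precise version, \cite[Theorem 4.1]{AMS}, also gives explicit constants and formulas for both norms. It underlies the results of that paper on complemented subspaces and on the spreading models of $C(\omega^\omega)$ and of quasi-reflexive spaces. Its proof, the only one known to us, rests on three lemmas. Two of them compare the basis with its convex block sequences by choosing, in each block, a coordinate that is extremal for a given functional. The third says that long averages are almost dominated by any prescribed convex blocks. It is proved by approximating the convex coefficients with rationals, trimming the averages to suitable lengths, and subdividing them. The norm $\|\cdot\|_c$ is then defined as a spreading model of long averages. The unconditionality of $\|\cdot\|_u$ is imported from \cite[Theorem 2.3]{FOSZ}, where it takes a separate pigeonhole argument.

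We prove the precise version from one classical lemma, whose proof takes a few lines. A 1-spreading norm makes sense on finitely supported arrays, read row after row, and we define
\[
\Big\|\sum_i a_ie_i\Big\|_c=\inf\big\{\|y\|: y\text{ is an array with row sums }a_1,a_2,\ldots\big\}.
\]
The shift $S$ along the rows is an isometry, and the arrays with zero row sums form the range of $I-S$. So $\|\cdot\|_c$ is a distance from that range, and such a distance is the limit of the norms of the Ces\`aro means of $S$. This gives the formulas for $\|\cdot\|_c$. The same lemma, applied to a shift of only some of the rows, gives the unconditionality of $\|\cdot\|_u$. No linear functionals, approximation of coefficients, or extraction of subsequences are needed in the proof of the precise version.

Several of the ingredients have a long history. Producing an equal signs additive norm from a spreading one by averaging goes back to Brunel and Sucheston \cite{BS2} (see also \cite[Section 2]{OR}). So does the unconditionality of skipped differences \cite{BS1,BS2}, with the idea of averaging shifted copies of a vector. Such averages are also used in \cite{FOSZ} to bound averaging projections. Our lemma is the telescoping step of the mean ergodic theorem \cite{Y}, and it is a special case of a theorem of E. Kohlberg and A. Neyman \cite{KN} on nonexpansive maps. All the inequalities in Theorem \ref{main} below already occur in \cite{AMS}. What this paper adds is the description of $\|\cdot\|_c$ as a quotient norm and the resulting proof.

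There are two further sections. Section \ref{preliminaries} fixes the notation and introduces the space of arrays. Section \ref{decomposition} contains the precise theorem, its proof, and some remarks.

\section{Preliminaries}\label{preliminaries}

This section collects the terminology, a standard renorming, and the space in which the proof takes place. Scalars may be real or complex.

The linear span of a Schauder basis $(e_i)_i$ is identified with $c_{00}(\N)$, and $P_F$ denotes the coordinate projection onto $F\subset\N$. For a norm on $c_{00}(\N)$, the unit vectors form a Schauder basis of the completion exactly when $\sup_m\|P_{[1,m]}\|<\infty$. The basis is unconditional exactly when $\sup_F\|P_F\|<\infty$, and it is {\em suppression unconditional} if this supremum is one. A {\em convex block sequence} is a sequence
\begin{equation}
\label{blocks}
w_i=\sum_{j\in E_i}\la_je_j,\quad\text{with } E_1<E_2<\cdots\text{ finite},\ \la_j\geqslant0,\ \sum_{j\in E_i}\la_j=1.
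\end{equation}
A basis is {\em 1-convex block homogeneous} if it is isometrically equivalent to every such sequence. For $N\in\N$ we define a linear map $A_N$ on $c_{00}(\N)$ by
\[
A_Ne_i=\frac1N\sum_{j=(i-1)N+1}^{iN}e_j.
\]

Two vectors are {\em spreads} of each other if they have the same non-zero coefficients in the same order. A seminorm is {\em 1-spreading} if it takes equal values on any two such vectors. For a norm this means that $(e_i)_i$ is isometrically equivalent to its subsequences.

The next fact is standard and it is taken for granted in \cite{AMS}; a more general version is in \cite{AM}. It serves only to deduce Theorem \ref{intro} from Theorem \ref{main}, and we include a proof for completeness.

\begin{lem}
\label{renorm}
If $(e_i)_i$ is a spreading Schauder basic sequence, then its span has an equivalent 1-spreading norm.
\end{lem}

\begin{proof}
There is a constant $C$ such that $\|x'\|\leqslant C\|x\|$ whenever $x'$ is a spread of $x$. Otherwise, since each map $e_i\mapsto e_{i+r}$ is an isomorphic embedding, we could choose pairs of spreads $x_m,x_m'$ with $\|x_m'\|>m\|x_m\|$, each pair supported to the right of the preceding pair. The subsequences of $(e_i)_i$ indexed by $\bigcup_m\supp x_m$ and $\bigcup_m\supp x_m'$ would then be inequivalent, although both are equivalent to $(e_i)_i$.

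For a free ultrafilter $\mathcal U$ on $\N$, the formula
\[
\Big\|\sum_{i=1}^na_ie_i\Big\|'=\lim_{k_1\to\mathcal U}\cdots\lim_{k_n\to\mathcal U}\Big\|\sum_{i=1}^na_ie_{k_i}\Big\|
\]
therefore defines an equivalent norm. It is 1-spreading because the limit attached to a zero coefficient can be omitted.
\end{proof}

\subsection*{Arrays}
Fix a 1-spreading norm on $c_{00}(\N)$. Let $Y=c_{00}(\N\times\N)$, with unit vector $e_{i,j}$ in row $i$ and column $j$. For $y\in Y$, list the non-zero entries $b_1,\ldots,b_k$ row after row, from left to right, and put $\|y\|=\|\sum_{l=1}^kb_le_l\|$. This is a norm: for every $m$, on the arrays supported in the first $m$ columns it is the norm induced by the linear injection $e_{i,j}\mapsto e_{(i-1)m+j}$.

For $F\subset\N$ define a linear map $S_F$ on $Y$ by
\[
S_Fe_{i,j}=e_{i,j+1}\ \text{ if }i\in F,\qquad S_Fe_{i,j}=e_{i,j}\ \text{ if }i\notin F,
\]
and write $S=S_\N$. These maps keep the entries in order, so they are isometries.

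Let $\sigma:Y\to c_{00}(\N)$ be the linear map of row sums, $\sigma e_{i,j}=e_i$. For $x=\sum_ia_ie_i$ put $\hat x=\sum_ia_ie_{i,1}$, so that $\|\hat x\|=\|x\|$ and $\sigma\hat x=x$. Then
\begin{equation}
\label{coset}
\{y\in Y:\sigma y=x\}=\hat x+(I-S)Y.
\end{equation}
Indeed, $\sigma S=\sigma$ gives one inclusion. Conversely, if $y=\sum_{i,j}y_{i,j}e_{i,j}$ and $\sigma y=x$, then $y-\hat x=\sum_{i,j}y_{i,j}(e_{i,j}-e_{i,1})$, and each $e_{i,j}-e_{i,1}$ is a sum of vectors $e_{i,l+1}-e_{i,l}\in(I-S)Y$.

\section{Decomposing spreading norms by a quotient}\label{decomposition}

We now state and prove the precise form of the decomposition. It contains \cite[Theorem 4.1]{AMS} together with the conditionality asserted in Theorem \ref{intro}.

\begin{thm}
\label{main}
Let $(e_i)_i$ be a conditional 1-spreading Schauder basis of a Banach space, and put $u_i=e_{2i}-e_{2i-1}$. There is a Banach space $Z$ with a Schauder basis $(z_i)_i$ for which the following hold. Here $x=\sum_{i=1}^na_ie_i$ is arbitrary, $\|x\|_u=\|\sum_{i=1}^na_iu_i\|$, and $\|x\|_c=\|\sum_{i=1}^na_iz_i\|$.
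\begin{itemize}
\item[(i)] With the infimum taken over all convex block sequences of $(e_i)_i$,
\[
\|x\|_c=\lim_{N\to\infty}\|A_Nx\|=\inf_{(w_i)_i}\Big\|\sum_{i=1}^na_iw_i\Big\|.
\]
\item[(ii)] We have $\max\{\frac12\|x\|_u,\|x\|_c\}\leqslant\|x\|\leqslant\|x\|_u+\|x\|_c$. In particular,
\begin{equation}
\label{constants}
\tfrac12\max\{\|x\|_u,\|x\|_c\}\leqslant\|x\|\leqslant2\max\{\|x\|_u,\|x\|_c\}.
\end{equation}
\item[(iii)] The sequence $(u_i)_i$ is 1-spreading and suppression unconditional.
\item[(iv)] The basis $(z_i)_i$ is 1-convex block homogeneous and conditional.
\end{itemize}
\end{thm}

\begin{rmk}
Theorem \ref{intro} follows by applying Theorem \ref{main} to the equivalent norm given by Lemma \ref{renorm}.
\end{rmk}

The proof uses the following classical lemma.

\begin{lem}
\label{ergodic}
Let $T$ be a linear isometry of a normed space $Y$ into itself, and let $M_N=\frac1N\sum_{k=0}^{N-1}T^k$. Then, for every $y\in Y$,
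\[
\lim_{N\to\infty}\|M_Ny\|=\dist\big(y,(I-T)Y\big).
\]
\end{lem}

\begin{proof}
Each $y-T^ky$ lies in $(I-T)Y$, hence so does $y-M_Ny$. Thus $\|M_Ny\|$ is at least the distance. On the other hand, for $v\in Y$ we have $M_N(I-T)v=\frac1N(v-T^Nv)$. Since $\|M_N\|\leqslant1$, this gives
\[
\|M_Ny\|\leqslant\|y-(I-T)v\|+\frac2N\|v\|.
\]
Let $N\to\infty$ and then take the infimum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the space of arrays and define on $c_{00}(\N)$ the quotient seminorm
\[
\|x\|_c=\inf\{\|y\|:y\in Y,\ \sigma y=x\}.
\]
We verify (i)--(iv) for this seminorm, and show in (iv) that it is a norm. Write $M_N=\frac1N\sum_{k=0}^{N-1}S^k$.

\smallskip
(i) Row $i$ of $M_N\hat x$ consists of $N$ entries equal to $a_i/N$ followed by zeros, so $\|M_N\hat x\|=\|A_Nx\|$. By \eqref{coset} and Lemma \ref{ergodic},
\[
\|x\|_c=\dist\big(\hat x,(I-S)Y\big)=\lim_N\|M_N\hat x\|=\lim_N\|A_Nx\|.
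\]
If $(w_i)_i$ is as in \eqref{blocks}, the array $\sum_ia_i\sum_{j\in E_i}\la_je_{i,j}$ has row sums $a_i$ and norm $\|\sum_ia_iw_i\|$. Hence $\|x\|_c\leqslant\|\sum_ia_iw_i\|$. As each $(A_Ne_i)_i$ is a convex block sequence, the infimum equals the limit.

\smallskip
(ii) For $k\geqslant1$ we have $S^k\hat x-\hat x=\sum_ia_i(e_{i,k+1}-e_{i,1})$, and so
\begin{equation}
\label{difference}
\|S^k\hat x-\hat x\|=\|x\|_u.
\end{equation}
Thus $\|x\|_u\leqslant2\|x\|$, while $\|x\|_c\leqslant\|\hat x\|=\|x\|$ by definition. Averaging \eqref{difference} over $k$ gives $\|M_N\hat x-\hat x\|\leqslant\|x\|_u$. Hence $\|x\|\leqslant\|x\|_u+\|M_N\hat x\|$, and we let $N\to\infty$.

\smallskip
(iii) The sequence $(u_i)_i$ is 1-spreading because $(e_i)_i$ is. Given $F\subset\N$, the array $y=\sum_{i\notin F}a_i(e_{i,2}-e_{i,1})$ is fixed by $S_F$, and therefore by its Ces\`aro means. Lemma \ref{ergodic} with $T=S_F$ yields
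\[
\Big\|\sum_{i\notin F}a_iu_i\Big\|=\|y\|\leqslant\|y-(I-S_F)\hat x\|=\|S\hat x-\hat x\|=\Big\|\sum_ia_iu_i\Big\|.
\]

\smallskip
(iv) The map $A_N$ takes spreads to spreads, so $\|\cdot\|_c$ is 1-spreading by (i). Let $(w_i)_i$ be as in \eqref{blocks} and put $x'=\sum_{i=1}^na_iw_i$. Then
\[
x'=\sum_{j_1\in E_1,\ldots,j_n\in E_n}\la_{j_1}\cdots\la_{j_n}\Big(\sum_{i=1}^na_ie_{j_i}\Big)
\]
is a convex combination of spreads of $x$, whence $\|x'\|_c\leqslant\|x\|_c$. Also, $(A_Nw_i)_i$ is a convex block sequence, so (i) gives $\|x\|_c\leqslant\|A_Nx'\|\to\|x'\|_c$. Thus $\|x'\|_c=\|x\|_c$, which is the required homogeneity.

If there were a constant $C$ with $\|P_Fx\|_c\leqslant C\|x\|_c$ for all $F$ and $x$, then (ii) and (iii) would give
\[
\|P_Fx\|\leqslant\|P_Fx\|_u+\|P_Fx\|_c\leqslant(2+C)\|x\|.
\]
Since $(e_i)_i$ is conditional, no such constant exists. In particular $\|\cdot\|_c$ is not identically zero, so $\|e_i\|_c=\|e_1\|_c>0$ for all $i$. Finally, if $K$ is the basis constant of $(e_i)_i$, then
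\[
\|P_{[1,m]}x\|_c=\lim_N\|P_{[1,mN]}A_Nx\|\leqslant K\|x\|_c.
\]
It follows that $|a_i|\,\|e_1\|_c\leqslant2K\|x\|_c$, so $\|\cdot\|_c$ is a norm. The last display shows that the unit vectors form a Schauder basis $(z_i)_i$ of its completion $Z$. This basis is conditional because the constant $C$ does not exist.
\end{proof}

\begin{rmk}
The signs of the $\la_j$ play no role in the proof of (i). The infimum there is therefore unchanged if it is taken over all block sequences in which the coefficients of each block sum to one.
\end{rmk}

\begin{rmk}
The argument for (iii) also recovers \cite[Theorem 2.3 a)]{FOSZ}. Let $x_1<\cdots<x_n$ be blocks, and suppose that the coefficients of $x_i$ sum to zero for each $i\in F$. Write $x_i$ in row $i$ of an array. As in the proof of \eqref{coset}, the part of this array in the rows indexed by $F$ belongs to $(I-S_F)Y$. The rest is fixed by $S_F$. By Lemma \ref{ergodic}, $\|\sum_{i\notin F}x_i\|\leqslant\|\sum_ix_i\|$.
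\end{rmk}

\begin{rmk}
Both constants in \eqref{constants} are optimal. For $x=\sum_ia_ie_i$ let $\|x\|_s=\max_k|\sum_{i\leqslant k}a_i|$. The norms
\[
\max\Big\{\|x\|_s,\ \Big|\sum_ia_i\Big|+\max_i|a_i|\Big\}\quad\text{and}\quad\max\Big\{\|x\|_s,\ \max_{i,j\in\N}|a_i-a_j|\Big\}
\]
are 1-spreading and equivalent to $\|\cdot\|_s$, so $(e_i)_i$ is a conditional Schauder basic sequence for each of them. For the first, $\|e_1\|=2$ and $\|e_1\|_u=\|e_1\|_c=1$. For the second, $\|e_1\|=1$ and $\|e_1\|_u=2$.
\end{rmk}

\end{document}
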